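\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\rr{{\mathbb R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\title{Index one and critical stability beyond the catenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that $\rr^8$ contains a properly embedded minimal hypersurface with one end, Euclidean volume growth and Morse index one. Thus the characterization of the catenoid by its index fails in $\rr^8$, the first dimension in which it can fail under this growth condition. For $n\ge7$ we also list all properly embedded minimal hypersurfaces in $\rr^{n+1}$ with Euclidean volume growth that are $\delta$-stable for the critical constant $\delta=\frac{(n-2)^2}{4(n-1)}$. The critical constant is attained by a smooth nonflat example in $\rr^7$ as well.
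\end{abstract}

\section{Introduction}

Tam and Zhou \cite{TZ} found two stability properties of the catenoid in $\rr^{n+1}$, $n\ge3$. Its index is one, and it satisfies a weakened stability inequality which, together with a decay condition, characterizes it. We ask what takes the place of these properties in high dimensions.

Let $M^n\subset\rr^{n+1}$ be a two-sided minimal hypersurface with second fundamental form $A$ and position vector $X$. We call $M$ {\it $\delta$-stable} if
\begin{equation}\label{stab}
\int_M\left(|\nabla f|^2-\delta|A|^2f^2\right)\ge0
\end{equation}
for all $f\in C_0^\infty(M)$. This is the convention now in use; what \cite{TZ} calls $\frac2n$-stable is $\frac{n-2}n$-stable here. Stability is the case $\delta=1$, and the {\it index} is the largest dimension of a subspace of $C_0^\infty(M)$ on which the form with $\delta=1$ is negative definite. We say that $M$ has {\it Euclidean volume growth} if $|M\cap B_R|\le CR^n$ for all $R$.

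Complete stable minimal hypersurfaces are now known to be flat for all $n\le6$, see \cite{CL,CLMS,Ma2,HLW2}. The next case is index one. In $\rr^3$ the catenoid is the only embedded example \cite{LR}. Chodosh and Gianocca \cite{CG} proved the same in every dimension when $\int_M|A|^n<\infty$, and J. Li \cite{Li} extended their theorem to immersions in $\rr^8$. For $3\le n\le6$, an embedded hypersurface with finite index and Euclidean volume growth has $\int_M|A|^n<\infty$ by \cite{Ty}. So in this range index one and Euclidean volume growth force the catenoid. We prove that this is false for $n=7$, see Theorem \ref{index}. The counterexample is diffeomorphic to $\rr^2\times\mathbb S^5$. It is the only unstable properly embedded minimal hypersurface in dimensions $n\ge7$ that has a quadratic cone, with multiplicity one, as a tangent cone at infinity.

Turning to $\delta$-stability, put
$$\delta_n=\frac{(n-2)^2}{4(n-1)}.$$
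Hong, Li and Wang \cite{HLW1} proved that a complete $\delta$-stable minimal hypersurface with Euclidean volume growth is flat if $\delta>\max\{\frac{n-2}n,\delta_n\}$; see also \cite{Ra}. For $3\le n\le5$ the maximum is $\frac{n-2}{n}$, and it is attained by the catenoid. For $n\ge6$ the maximum is $\delta_n$, and it is attained by the quadratic cones, which are singular. We determine the smooth embedded hypersurfaces that attain it when $n\ge7$, see Theorem \ref{critical}. We also show that it is attained when $n=6$, see Theorem \ref{seven}. In particular the characterization in \cite{TZ} needs a hypothesis at infinity already in $\rr^7$, where there are no nonflat stable examples.

The hypersurfaces that appear are classical. They arise in the work of Bombieri, De Giorgi and Giusti \cite{BDG} and Hardt and Simon \cite{HS}, and were studied systematically in \cite{Al,ABPRS,Ma1}. Simoes \cite{Si} showed that one quadratic cone in $\rr^8$ is stable but not area minimizing (see also \cite{Lin}), and our index one example is asymptotic to that cone. What we add is the computation of its index, the exact list in Theorem \ref{critical}, and the estimate in $\rr^7$. We do not know whether a second embedded hypersurface of index one exists for any $n\ge8$. We also do not classify all index one hypersurfaces in $\rr^8$, and we do not remove the volume growth hypothesis.

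In \S2 we introduce the quadratic leaves and compute their index. In \S3 we use Simons' equation to show that no other nonflat hypersurface of the class above can be $\delta_n$-stable. In \S4 we decide which leaves are $\delta_n$-stable.

\section{Quadratic leaves and their index}

Let $p,q\ge1$, $m=p+q$ and $n=m+1$. For $(x,y)\in\rr^{p+1}\times\rr^{q+1}$ write $s=|x|$ and $t=|y|$. The {\it quadratic cone} is $C_{p,q}=\{qs^2=pt^2\}$.

A curve $(s,t)$, parametrized by arclength, generates an $O(p+1)\times O(q+1)$-invariant hypersurface with unit normal
$$\nu=\left(-t'\,\frac xs,\ s'\,\frac yt\right).$$
Its principal curvatures are $-t'/s$ ($p$ times), $s'/t$ ($q$ times) and $s''t'-t''s'$. There is a unique minimal one that meets $\{s=0\}$ orthogonally at $t=1$, see \cite{ABPRS,Ma1}. Near that point $t$ is an even analytic function of $s$, and
\begin{equation}\label{tip}
t=1+\frac{q}{2(p+1)}s^2+O(s^4).
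\end{equation}

\begin{defn}
The {\it quadratic leaf} $\Sigma_{p,q}$ is the complete minimal hypersurface generated by this curve.
\end{defn}

After exchanging the two factors, $\Sigma_{q,p}$ is a second hypersurface attached to the cone $C_{p,q}$.

For $t>1$ regard $s$ as a function of $t$. Minimality reads $s_{tt}=(1+s_t^2)(p/s-qs_t/t)$. Put
$$\ell=\log t,\qquad W=\frac{qs^2}{pt^2},\qquad P=\frac{q\,s\,s_t}{p\,t},\qquad b=P-1,$$
and let a dot denote $d/d\ell$. Since $s_t^2=pP^2/(qW)$, the equation becomes
\begin{equation}\label{ode}
\dot W=2(P-W),\qquad \dot P=\frac{P^2(1-pb)}{W}-1-(q+1)b .
\end{equation}
By (\ref{tip}), $W\to0$ and $b\to1/p$ as $\ell\to0$. The cone corresponds to the equilibrium $W=P=1$.

\begin{prop}\label{basic}
The solution exists for all $\ell>0$, and the following hold.
\begin{itemize}
\item[(i)] $\frac q{q+1}<P<\frac{p+1}p$ and $0<W<\frac{p+1}p$.
\item[(ii)] $\Sigma_{p,q}$ is properly embedded, is diffeomorphic to $\rr^{p+1}\times\mathbb S^q$, and has Euclidean volume growth. Moreover $s'>0$ everywhere and $t'>0$ where $s>0$.
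\item[(iii)] If $P-W$ has one sign for large $\ell$, then $(W,P)\to(1,1)$.
\item[(iv)] The Jacobi field $Z=\langle X,\nu\rangle$ equals $1$ where $s=0$, and has the sign of $P-W$ elsewhere.
\end{itemize}
\end{prop}

\begin{proof}
(i) We have $\dot P<-1$ wherever $b\ge1/p$. If $b\ge1/p$ at some time, then $b$ increases as $\ell$ decreases to $0$, which contradicts its limit. So $b<1/p$, and hence $\dot P>q-(q+1)P$. This gives the lower bound for $P$. The first equation in (\ref{ode}) then gives the bounds for $W$ and keeps $W$ away from $0$ for $\ell\ge1$. So the solution is global.

(ii) By (i), $s$ is an increasing function of $t\in[1,\infty)$ and tends to infinity. The volume element is at most a constant times $s^pt^q(ds+dt)$, which gives the volume bound.

(iii) Here $W$ is eventually monotone, so it has a limit $W_\infty>0$. Since $\ddot W$ is bounded for $\ell\ge1$, we get $\dot W\to0$ and $P\to W_\infty$. Then $\dot P\to(1-W_\infty)(q+pW_\infty)$, and this limit must vanish.

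(iv) $Z=ts'-st'=t's\,(P-W)/W$.
\end{proof}

All our estimates on the curve come from comparing it with the curves $G_c=0$, where $c\ge0$ is a constant and
$$G_c=W(1+cb)-(1-pb).$$
Substituting $1-pb=W(1+cb)-G_c$ in (\ref{ode}) gives
\begin{equation}\label{Gc}
\dot G_c+\Big(2+\frac{(p+cW)P^2}W\Big)G_c=g_c,
\end{equation}
where
$$g_c=b\left\{2(1+c+p+cb)+(p+cW)\big(c+1-q+(2c+1)b+cb^2\big)\right\}.$$
In particular
\begin{equation}\label{g0}
g_0=b\,\{2+pb-p(q-3)\}.
\end{equation}
We have $G_c\to0$ as $\ell\to0$, and the coefficient of $G_c$ in (\ref{Gc}) is positive. An integrating factor therefore gives the following principle:

\smallskip
$(*)$ {\it If $g_c$ does not change sign on $(0,\ell_0)$ and is nonzero near $0$, then $G_c(\ell_0)$ is nonzero and has the sign of $g_c$.}
\smallskip

We also use $D=W+P-2$. At a point where $D=0$, a direct computation from (\ref{ode}) gives
\begin{equation}\label{line}
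\dot D=\frac{b\,\{6-m+(q-2p-2)b-pb^2\}}{1-b}.
\end{equation}

\begin{lem}\label{trap}
Let $n\ge7$ and $(p,q)\ne(1,5)$. Then $W<1<P$ for all $\ell>0$. Moreover:
\begin{itemize}
\item[(i)] if $q\ge p+3$, then $1-W>pb$;
\item[(ii)] if $q=p+2$, then $1-W<\dfrac{(2p-1)b}{1+(p-1)b}$.
\end{itemize}
\end{lem}

\begin{proof}
At a point with $b=0$ and $W<1$ we have $\dot P=1/W-1>0$. So the first zero of $b$ cannot occur at such a point.

Suppose $q\ge p+3$. Our hypotheses give $p(q-3)\ge3$. Since $pb<1$, (\ref{g0}) shows that $g_0<0$ as long as $b>0$. By $(*)$, $G_0<0$ up to and including a possible first zero of $b$. At that zero we would have $W<1$, so there is none. Thus $b>0$ and $G_0<0$ for all $\ell$. This proves (i) and $W<1<P$.

Suppose $q\le p+2$. Then $p\ge2$, so $b>0$ and $D<0$ for small $\ell$. These two inequalities cannot first fail at the same time, because the equilibrium is not reached in finite time. The first cannot fail alone, by the remark above. The second cannot fail alone, because (\ref{line}) is negative for $0<b<1$. Hence $W<1<P$ for all $\ell$.

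Finally let $q=p+2$ and $c=p-1$. Since $W<1$ and $b>0$,
$$g_c\ge b\,\{4p-2(2p-1)\}>0.$$
So $G_c>0$ by $(*)$, which is (ii).
\end{proof}

The excluded pair behaves differently.

\begin{lem}\label{cross}
On $\Sigma_{1,5}$ the function $P-W$ has exactly one zero, and it changes sign there. The leaf crosses $C_{1,5}$ exactly once and is asymptotic to it.
\end{lem}

\begin{proof}
For $(p,q)=(1,5)$ we have $G_0=D$, and (\ref{Gc}) becomes
\begin{equation}\label{D15}
\dot D+\Big(2+\frac{P^2}W\Big)D=(P-1)^2 .
\end{equation}
By $(*)$, $D>0$ for all $\ell>0$. So at a zero of $P-W$ we have $P=W>1$, and
$$\dot P-\dot W=(1-P)(5+P)<0 .$$
Hence there is at most one zero, and $P-W$ changes sign there.

Suppose there is none. Then $P>W$ for all $\ell$, so $W$ increases to $1$ and $P\to1$ by Proposition \ref{basic}(iii). The coefficient of $D$ in (\ref{D15}) tends to $3$. Therefore $D\ge c_0e^{-7\ell/2}$ for large $\ell$, with $c_0>0$. Since $P-W=D+2(1-W)$,
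$$\frac d{d\ell}\left[e^{4\ell}(1-W)\right]=-2e^{4\ell}D\le-2c_0e^{\ell/2}.$$
So $1-W$ eventually becomes negative, which is a contradiction.

It follows that $W$ increases from $0$ to a value larger than $1$ and then decreases to $1$.
\end{proof}

\begin{thm}\label{index}
The hypersurface $\Sigma_{1,5}\subset\rr^8$ is properly embedded, has one end and Euclidean volume growth, and has index one. Every other quadratic leaf with $n\ge7$ is stable.
\end{thm}

\begin{proof}
Let $L=\Delta+|A|^2$. A domain that carries a nowhere vanishing solution of $Lf=0$ is stable. For the other leaves $Z>0$ by Lemma \ref{trap}, and so they are stable.

Consider $\Sigma=\Sigma_{1,5}$, and put $\Omega_R=\Sigma\cap\{t<R\}$. By Lemma \ref{cross} there is $t_*>1$ such that $Z>0$ for $t<t_*$ and $Z<0$ for $t>t_*$. The first Dirichlet eigenvalue of $-L$ on $\Omega_{t_*}$ is therefore zero. It is negative on $\Omega_R$ for $R>t_*$, so the index is at least one.

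For the upper bound we use the reflection argument of \cite{TZ}. Suppose the second Dirichlet eigenvalue of $-L$ on some $\Omega_R$ is negative, with eigenfunction $f$. Let $v$ be a unit vector in $\rr^2\times\{0\}$ or in $\{0\}\times\rr^6$. The Jacobi field $\langle\nu,v\rangle$ equals $-t'\langle x,v\rangle/s$ in the first case and $s'\langle y,v\rangle/t$ in the second. By Proposition \ref{basic}(ii) it has no zero on $\Sigma\cap\{\langle X,v\rangle>0\}$, so this half of $\Sigma$ is stable.

Let $\tau$ be the reflection in $v^\perp$. The function $f-f\circ\tau$ satisfies the same eigenvalue equation as $f$, and it vanishes on the boundary of that half of $\Omega_R$. Since the eigenvalue is negative, it vanishes identically. Such reflections generate $O(2)\times O(6)$, so $f$ is a function of $t$.

As $f$ changes sign, it vanishes at some $t_0\in(1,R)$. It is not identically zero on any open set. So both $\Omega_{t_0}$ and $\Sigma\cap\{t_0<t<R\}$ are unstable. But $Z$ has no zero on the first of these domains if $t_0\le t_*$, and none on the second if $t_0\ge t_*$. This contradiction shows that the index is one.
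\end{proof}

We use the following theorem of Mazet \cite{Ma1}, which extends the work of Simon and Solomon \cite{SSo} on area minimizing hypersurfaces.

\smallskip
(M) {\it A properly embedded minimal hypersurface that has $C_{p,q}$, with multiplicity one, as a tangent cone at infinity is similar to $\Sigma_{p,q}$ or to $\Sigma_{q,p}$.}
\smallskip

Here ``similar'' means equal up to a rigid motion and a dilation. Together with Theorem \ref{index}, (M) gives:

\begin{cor}
Let $n\ge7$, and let $M^n\subset\rr^{n+1}$ be a properly embedded minimal hypersurface that has a quadratic cone, with multiplicity one, as a tangent cone at infinity. Then $M$ is stable, unless it is similar to $\Sigma_{1,5}$, in which case its index is one.
\end{cor}

\section{Simons' equation and quadratic leaves}

We first examine the equality case of Simons' argument \cite{Sim} with the constant $\delta$ retained.

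\begin{lem}\label{cone}
Let $k\ge6$, and let $C\subset\rr^{k+1}$ be the cone over a closed connected embedded minimal hypersurface $\Gamma\subset\mathbb S^k$. Suppose $C\setminus\{0\}$ is $\delta$-stable with $\delta\ge\delta_k$. Then either $C$ is a hyperplane, or $\delta=\delta_k$ and $C$ is a quadratic cone up to rotation.
\end{lem}

\begin{proof}
Let $B$ be the second fundamental form of $\Gamma$. Use in (\ref{stab}) the function $|X|^{-(k-2)/2}\varphi$, where $\varphi$ is a function on $\Gamma$, multiplied by a cutoff in $\log|X|$ on longer and longer intervals. This gives
$$\delta\int_\Gamma|B|^2\varphi^2\le\int_\Gamma|\nabla\varphi|^2+(k-1)\delta_k\int_\Gamma\varphi^2 .$$
Take $\varphi=|B|$. Simons' equation on $\Gamma$ is
$$\tfrac12\Delta|B|^2=|\nabla B|^2+|B|^2(k-1-|B|^2),$$
and the refined Kato inequality (see \cite[\S3]{TZ}) is $|\nabla|B||^2\le\frac{k-1}{k+1}|\nabla B|^2$. Combining these,
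$$\Big(\delta-\frac{k-1}{k+1}\Big)\int_\Gamma|\nabla B|^2+(k-1)(\delta-\delta_k)\int_\Gamma|B|^2\le0 .$$
For $k\ge6$ we have $\delta_k>\frac{k-1}{k+1}$, so $\nabla B=0$. Hence either $B=0$, or $\delta=\delta_k$ and $|B|^2=k-1$. In the second case $\Gamma$ is a Clifford hypersurface by \cite{CdCK}.
\end{proof}

\begin{thm}\label{rigid}
Let $M^n\subset\rr^{n+1}$, $n\ge6$, be a connected, properly embedded, $\delta_n$-stable minimal hypersurface with Euclidean volume growth. If $n=6$, assume also that $|X||A|$ is bounded. Then $M$ is a hyperplane or is similar to a quadratic leaf.
\end{thm}

\begin{proof}
We first show that $|X||A|$ is bounded when $n\ge7$. In this case $\delta_n>1$, so $M$ is stable. By the compactness theorem of Schoen and Simon \cite{SS}, any sequence of translated blow-downs of $M$ has a subsequence that converges to a stationary varifold. Its support is a smooth embedded hypersurface outside a closed set of dimension at most $n-7$. Away from that set the convergence is smooth, possibly with multiplicity. Hence the regular part of the limit is $\delta_n$-stable. This applies to the tangent cones at infinity and to their iterated tangent cones.

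Suppose a tangent cone at infinity is singular at a point other than the origin. Dimension reduction then gives an iterated tangent cone $C\times\rr^{n-k}$, where $7\le k<n$ and $C$ is a nonflat $k$-dimensional cone that is smooth away from its vertex. Its link is connected by Frankel's theorem. Product test functions show that $C$ is $\delta_n$-stable. Since $\delta_n>\delta_k$, this contradicts Lemma \ref{cone}. So every blow-down sequence has a subsequence that converges smoothly away from the origin, and $|X||A|$ is bounded.

Now let $n\ge6$. Every blow-down sequence has a subsequence that converges smoothly on annuli, with some finite multiplicity $\theta$, to a cone over a closed embedded minimal hypersurface of $\mathbb S^n$. This link is connected and two-sided. By Lemma \ref{cone} the cone is a hyperplane or a quadratic cone.

Since all the limits are cones, $|X|$ has no critical points on $M$ outside a compact set. Since $M$ is embedded, the $\theta$ sheets over an annulus are ordered and form distinct components. Hence $M$ has exactly $\theta$ ends.

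Cheng and Zhou \cite{CZ} proved that a complete $\frac{n-2}n$-stable minimal hypersurface with bounded second fundamental form has one end or is a catenoid. This applies here, because $\delta_n>\frac{n-2}n$. On the catenoid, $u=|A|^{(n-2)/n}$ solves $\Delta u+\frac{n-2}n|A|^2u=0$ and is $O(|X|^{2-n})$, see \cite{TZ}. Cutting off $u$ shows that the catenoid is not $\delta$-stable for any $\delta>\frac{n-2}n$. So $\theta=1$.

If the cone is a hyperplane, then so is $M$, by the monotonicity formula. Otherwise (M) applies.
\end{proof}

\section{$\delta_n$-stability and quadratic leaves}

If $u>0$ is locally $C^{1,1}$ and $\chi$ is Lipschitz with compact support, then
\begin{equation}\label{ground}
\int_M\left(|\nabla(u\chi)|^2-\delta|A|^2u^2\chi^2\right)
=\int_M\left(u^2|\nabla\chi|^2-\chi^2u\,(\Delta u+\delta|A|^2u)\right).
\end{equation}
So a positive supersolution of $\Delta+\delta|A|^2$ implies $\delta$-stability. We look for one that depends only on $t$.

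On $\Sigma_{p,q}$ put
$$\alpha=\frac{n-2}2,\qquad \rho=\frac W{P^2},\qquad F=1-\frac{1+pb^2}{P^2}=\frac{b\,(2-(p-1)b)}{P^2}.$$
Then $\delta_n=\alpha^2/m$. We have $F\ge0$ for $0\le b\le1/p$, and $F\le\frac1{p+1}$ by the Cauchy--Schwarz inequality.

\begin{lem}\label{formula}
Let $\eta$ be a Lipschitz function of $\ell\ge0$, and let $u=t^{-\alpha}\exp\big(-\int_0^\ell\eta\big)$. Then
$$\Delta u+\delta_n|A|^2u=\frac{q\,s'^2}{p\,t^2}\,\mathcal E\,u,$$
where
\begin{equation}\label{E}
\mathcal E=\Big(\frac\alpha2(q-p-1)-p\eta\Big)(1-\rho)-q\delta_nF+\rho\,(\eta^2-\dot\eta).
\end{equation}
\end{lem}

\begin{proof}
The principal curvatures are $s'/t$ multiplied by $1$ ($q$ times), by $-q/(pP)$ ($p$ times), and by $-qb/P$. Hence
$$|A|^2=\frac{q\,s'^2}{p\,t^2}\,(m-qF).$$
By minimality, $\Delta t$ is the trace over the tangent space of the Euclidean Hessian of $|y|$, which is $q/t$. Also $|\nabla t|^2=t'^2=q\rho\,s'^2/p$ and $s'^2+t'^2=1$. With $h=\alpha+\eta$ we obtain
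$$\frac{\Delta u}u=(h^2-\dot h)\frac{t'^2}{t^2}-h\,\frac{q-t'^2}{t^2}
=\frac{q\,s'^2}{p\,t^2}\left\{\rho\,(h^2-(q-1)h-\dot h)-ph\right\}.$$
Add $\delta_n|A|^2$, and use $m\delta_n=\alpha^2$ and $2\alpha=p+q-1$.
\end{proof}

\begin{thm}\label{critical}
Let $M^n\subset\rr^{n+1}$, $n\ge7$, be a connected, properly embedded minimal hypersurface with Euclidean volume growth. Then $M$ is $\delta_n$-stable if and only if it is a hyperplane or is similar to $\Sigma_{p,q}$ with
$$p+q=n-1,\qquad 1\le q\le p+2 .$$
\end{thm}

\begin{proof}
By Theorem \ref{rigid} it remains to decide which leaves are $\delta_n$-stable. The leaf $\Sigma_{1,5}$ is not, since it is unstable and $\delta_7>1$. For all other leaves Lemma \ref{trap} gives
$$0<b<1/p,\qquad 0<e:=1-W<1,\qquad \rho<1 .$$
Put
$$k=q-p-1,\qquad \kappa=\frac{(m-1)q}m=k+p+\frac pm .$$
Since $P^2(1-\rho)=2b+b^2+e$, the value $\mathcal E_0$ of (\ref{E}) for $\eta=0$ satisfies
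\begin{equation}\label{E0}
P^2\mathcal E_0=\frac\alpha2\left\{k\,(2b+b^2+e)-\kappa\,b\,(2-(p-1)b)\right\}.
\end{equation}

{\it Case 1: $q\le p+1$.} Here $k\le0$, so $\mathcal E_0\le0$ and the leaf is $\delta_n$-stable.

{\it Case 2: $q=p+2$.} Here $k=1$ and $\kappa>p+1$. By Lemma \ref{trap}(ii), the brace in (\ref{E0}) is at most $b$ times
$$2+b+\frac{2p-1}{1+(p-1)b}-\kappa\,(2-(p-1)b).$$
This function is convex in $b$. It equals $2p+1-2\kappa<0$ at $b=0$, and $(p+1)(p+1-\kappa)/p<0$ at $b=1/p$. So $\mathcal E_0\le0$ and the leaf is $\delta_n$-stable.

In the remaining cases we find $\eta\ge0$ with $\mathcal E>0$. This excludes $\delta_n$-stability, for the following reason. In (\ref{ground}) let $\chi$ equal $1$ for $t\le R$, equal $2-\log t/\log R$ for $R\le t\le R^2$, and vanish for $t\ge R^2$. We have $u\le t^{-\alpha}$ and $|X|\le Ct$, so Euclidean volume growth gives $\int u^2|\nabla\chi|^2\le C/\log R$. Thus (\ref{ground}) is negative for large $R$.

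{\it Case 3: $q\ge p+4$.} Here $k\ge3$. Take $\eta=0$. By Lemma \ref{trap}(i), the brace in (\ref{E0}) is at least
$$b\,\{k(p+2)-2\kappa\}=pb\,\Big(k-2-\frac2m\Big)>0 .$$

{\it Case 4: $q=p+3$.} Here $p\ge2$, $k=2$, $m=2p+3$ and $\alpha=p+1$. Take $\eta=ce$ with $c=\frac p{2m}<\frac14$. Then $\dot\eta=-2c(b+e)$. Dropping the term $\rho\eta^2$ in (\ref{E}) gives $P^2\mathcal E\ge\Psi(b,e)$, where
$$\Psi(b,e)=P^2\mathcal E_0+2c\,(1-e)(b+e)-pc\,e\,(2b+b^2+e)$$
and $P^2\mathcal E_0$ is given by (\ref{E0}). The function $\Psi$ is concave in $e$, and $pb<e<1$ by Lemma \ref{trap}(i). So it suffices to check the two endpoints.

At $e=1$, the bound $F\le\frac1{p+1}$ gives
$$\frac{\Psi(b,1)}{P^2}=\alpha\Big(1-\frac{\kappa F}2\Big)-pc\ge\frac{p(p+1)}m-\frac{p^2}{2m}>0 .$$
At $e=pb$ the terms linear in $b$ cancel, by the choice of $c$. Using $\kappa\ge p+2$, $c<\frac14$ and $b<1$, we get
\begin{align*}
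\frac{\Psi(b,pb)}{b^2}&=\frac\alpha2\big(2+\kappa(p-1)\big)-2cp(p+1)-cp^2(p+2+b)\\
&\ge\frac{p(p+1)^2}2-\frac{p(p+1)}2-\frac{p^2(p+3)}4=\frac{p^2(p-1)}4>0 .
\end{align*}
This completes the proof.
\end{proof}

When $n=6$ the leaves oscillate about their cones, so $\mathcal E_0$ changes sign. For $\Sigma_{4,1}$ the oscillation is small enough to be absorbed.

\begin{thm}\label{seven}
The leaf $\Sigma_{4,1}\subset\rr^7$ is $\frac45$-stable.
\end{thm}

\begin{proof}
Here $\alpha=2$ and $\delta_6=\frac45$. With $\eta=-\zeta$, formula (\ref{E}) becomes
\begin{equation}\label{E6}
\mathcal E=\rho\,(\zeta^2+\dot\zeta)-4(1-\zeta)(1-\rho)-\tfrac45F .
\end{equation}
We have $\rho\to0$ as $\ell\to0$. Let $\ell_0\le\infty$ be the first time at which $\rho=\frac{99}{100}$. Put
$$\zeta=\tfrac18\quad\text{for }\ell\le\ell_0,\qquad \zeta=\tfrac18e^{-3(\ell-\ell_0)/2}\quad\text{for }\ell\ge\ell_0 .$$

For $\ell\le\ell_0$ we have $b>0$, because at a first zero of $b$ we would have $W=\rho<1$ and $\dot P>0$. So $F\ge0$ and $\mathcal E\le\frac1{64}-\frac7{200}<0$ there. We may therefore assume that $\ell_0<\infty$.

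We next locate the curve at time $\ell_0$. Suppose $\ell\le\ell_0$ and $D\ge0$. Then $W=1-b+D\ge1-b$ and $1-4b>0$. The computation that gave (\ref{line}) now yields
$$\dot D\le-2D+\frac{b\,(1-9b-4b^2)}{1-b}\le-2D+\frac1{32},$$
where the last step uses $288b^2-33b+1>0$. Since $D\to-\frac34$ as $\ell\to0$, it follows that $D\le\frac1{64}$ up to time $\ell_0$.

Write $w=W-1$. At $\ell_0$ we have
$$w=\tfrac{99}{100}(2b+b^2)-\tfrac1{100},\qquad w+b\le\tfrac1{64}.$$
These give $0<b<0.0086$ and $|w|\le0.01$. So $\Lambda=w^2+2b^2$ satisfies $\sqrt{\Lambda(\ell_0)}<\frac1{60}$.

For $(p,q)=(4,1)$ the system (\ref{ode}) is
$$\dot w=2(b-w),\qquad \dot b=-\frac{(1+2b)w+(4+7b+4b^2)b}{W}.$$
As long as $\sqrt\Lambda\le\frac1{60}$, it gives
\begin{align*}
\dot\Lambda&=-4w^2+\frac{4wb\,(w-2b)}W-\frac{4(4+7b+4b^2)b^2}W\\
&\le-4w^2+\tfrac14|wb|-15b^2\le-3\Lambda .
\end{align*}
Hence $\sqrt\Lambda\le\frac1{60}e^{-3(\ell-\ell_0)/2}=\frac2{15}\zeta$ for all $\ell\ge\ell_0$. In this range
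$$|1-\rho|=\frac{|2b+b^2-w|}{P^2}\le2\sqrt\Lambda,\qquad |F|=\frac{|b\,(2-3b)|}{P^2}\le2\sqrt\Lambda .$$
In particular $\rho\ge\frac{29}{30}$. Also $\zeta^2+\dot\zeta\le-\frac{11}8\zeta$. So by (\ref{E6}),
$$\mathcal E\le\Big(-\frac{29}{30}\cdot\frac{11}8+\frac{48}5\cdot\frac2{15}\Big)\zeta<0 .$$
Thus $u$ is a positive supersolution, and (\ref{ground}) gives the result.
\end{proof}

By Theorem \ref{rigid}, the only other candidates in $\rr^7$ under the hypotheses of that theorem are $\Sigma_{3,2}$, $\Sigma_{2,3}$ and $\Sigma_{1,4}$. We have not decided these three cases. Theorems \ref{critical} and \ref{seven} give:

\begin{cor}
For every $n\ge6$, the leaf $\Sigma_{n-2,1}\subset\rr^{n+1}$ is a smooth, properly embedded, $\delta_n$-stable minimal hypersurface with Euclidean volume growth that is neither a hyperplane nor a catenoid. Hence the constant $\delta_n$ in the $\delta$-stable Bernstein theorem is optimal among smooth hypersurfaces, and $\frac{n-2}n$-stability alone does not characterize the catenoid for any $n\ge6$.
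\end{cor}

\end{document}
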